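\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{contraction}{Contraction theorem}
\newcommand{\g}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\poly}{poly}

\title{The Full-Colour Parke--Taylor Sum\\ in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for any fixed simple gauge group, the colour-summed square of the $n$-gluon Parke--Taylor amplitude can be evaluated exactly at arbitrary rational momenta in time $2^{O(n\log\log n/\sqrt{\log n})}$, times a polynomial in the input length. Conversely, one evaluation with $O(m)$ gluons counts the independent sets of a graph of size $m$. The exponent therefore cannot be lowered by more than a factor $\log\log n$ without a corresponding advance in sparse counting.
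\end{abstract}

\tableofcontents

\section{Foreword}

Detectors record the momenta of jets, but never their colours. Even the simplest amplitude of gauge theory, the Maximally Helicity Violating (MHV) gluon tree of Parke and Taylor \cite{PT},
\begin{equation}
A_n(1^+,\dots,u^-,\dots,v^-,\dots,n^+)\;\propto\;
\frac{\langle uv\rangle^4}{\langle12\rangle\langle23\rangle\cdots\langle n1\rangle}\,,
\label{PT}
\end{equation}
is therefore some way from a probability. It must be dressed with colour, summed over orderings, squared, and summed over colours. The SAGEX review \cite{SAGEX} presents \eqref{PT} as an emblem of the simplicity of amplitudes, and asks whether that simplicity can make quantum predictions trivial. The colour sum is a natural place to make this question quantitative.

Recursive methods \cite{BG} reduced the cost of the exact sum from factorial to exponential in $n$, through colour-dressed currents \cite{DHM} and multiplet bases \cite{BFS}. A recent comparison \cite{FHS} finds a Fourier transform on the symmetric group to be faster up to eleven gluons, although it scales factorially. To our knowledge, no exact method with less than exponential cost has been given.

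Obstructions have been found very recently. Thasci \cite{Thasci} embedded the $k\times k$ permanent in the $SU(N)$ MHV colour sum using $\Theta(k^4)$ gluons. Zhang \cite{Zhang} reduced this to $O(k^2)$, treated other helicities and gravitons, and deduced superpolynomial lower bounds on the number of arithmetic operations. The same paper gives a polynomial-time approximation for strongly ordered angles, and asks what can be done for well-separated jets. Since a $k\times k$ permanent costs at most $2^{O(k)}$, these results leave a wide gap between the exponent $\sqrt n$ suggested by the reductions and the exponent $n$ of the algorithms.

{\it Does an exact colour sum require exponential time? Which counting problem sets its true cost?}

To state our answers, fix a compact simple Lie algebra $\g$, for instance $su(3)$. An {\em event} is a list of $n$ pairwise non-proportional null momenta in $\mathbb Q^4$ with sum zero, two of them incoming. We write $L$ for its length in bits. Its {\em weight} is the squared modulus of the colour-dressed MHV tree, summed over all colours, with the coupling and overall normalisation removed. Constants may depend on $\g$, and logarithms are to base two.

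\begin{theorem}\label{up}
The weight of every event can be computed exactly and deterministically in time
\[
2^{O\left(n\log\log n/\sqrt{\log n}\right)}\,\poly(L)
\]
and in space $\poly(L)$.
\end{theorem}

\begin{theorem}\label{down}
There is a constant $c$ with the following property. Suppose we are given a graph $\Gamma$ with $m$ vertices and edges in total, an event with $n\ge cm$ gluons whose momenta span $\mathbb R^4$, and an integer $b$ in unary. In polynomial time one can find an event within $2^{-b}$ of the given one, whose weight determines in polynomial time the number of independent sets of $\Gamma$.
\end{theorem}

Theorem~\ref{up} uses a contraction theorem for sparse tensor networks which came out of this year's refutation of the Exponential Time Hypothesis \cite{OpenAI,Claude,Net}. We state it below and do not reprove it. It does not apply to amplitudes directly, because every pair of gluons interacts and the orderings carry $n\log n$ bits of information. Our contribution is to rewrite the colour sum in terms of networks with only $O(n\log\log n)$ wires.

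Theorem~\ref{down} is independent of the contraction theorem. Its new feature, compared with the reductions just described, is that the size is linear. Counting independent sets is \#P-hard \cite{Valiant}, and the best bound we know for it in terms of $m$ is $2^{O(m/\sqrt{\log m})}$, which follows from the contraction theorem. Any algorithm for the weight in time $2^{o(n/\sqrt{\log n})}\poly(L)$ would improve that bound.

\section{Invitation to the proofs}

After fixing conventions, we prove Theorem~\ref{up} in sections \ref{s:small} and \ref{s:net}, and Theorem~\ref{down} in sections \ref{s:coll} to \ref{s:real}. The two parts can be read independently.

\subsection{Fundamentals of the colour sum}

Let $d=\dim\g$, and let $e_a$ be a basis orthonormal for minus the Killing form. Put $[e_a,e_b]=f_{abc}e_c$ and $F^a=\mathrm{ad}\,e_a$. These matrices are real and antisymmetric, and $\sum_aF^aF^a=-\one$. Define
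\begin{equation}
\Psi_n^{a_1\dots a_n}(z)=\sum_{\sigma}
\tr\big(F^{a_1}F^{a_{\sigma(1)}}\cdots F^{a_{\sigma^{n-1}(1)}}\big)
\prod_{i=1}^n\frac1{z_i-z_{\sigma(i)}}\,,
\label{Psi}
\end{equation}
where $\sigma$ runs over $n$-cycles, and
\[
C_n(z,w)=\sum_{a_1,\dots,a_n}\Psi_n^{a_1\dots a_n}(z)\,\Psi_n^{a_1\dots a_n}(w).
\]
Inserting gluon $n$ between $i$ and $j$ multiplies the kinematic factor by $(z_n-z_j)^{-1}-(z_n-z_i)^{-1}$. The two insertions next to $j$ combine into a commutator, which gives the familiar current-algebra recursion \cite{Nair,Zhang}
\begin{equation}
\Psi_n=\sum_a\sum_{j<n}\frac{F^a_j\,\Psi_{n-1}}{z_j-z_n}\otimes e_a\,,
\qquad
\Psi_2=\frac{\sum_a e_a\otimes e_a}{(z_1-z_2)^2}\,.
\label{rec}
\end{equation}
Here $F_j^a$ acts on the colour of gluon $j$. Traces in any other non-trivial representation obey the same recursion, so using the adjoint affects only the normalisation.

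After a rational rotation if necessary, write the momenta as
\[
p_i=\tfrac12\omega_i\big(1+|z_i|^2,\ 2\,\mathrm{Re}\,z_i,\ 2\,\mathrm{Im}\,z_i,\ 1-|z_i|^2\big),
\]
with $\omega_i\in\mathbb Q$ and distinct $z_i\in\mathbb Q(i)$. By \eqref{PT} the weight is
\begin{equation}
(2p_u\cdot p_v)^4\,\prod_i\omega_i^{-2}\;C_n(z,\bar z).
\label{weight}
\end{equation}

The colour sum involves only the Casimir tensor $\sum_aF^a\otimes F^a$. In a Chevalley basis this becomes $\sum_{a=1}^dX^a\otimes Y^a$, with rational $d\times d$ matrices $X^a,Y^a$. Let $\kappa$ be a common denominator of its entries, and let $\Delta(z)=\prod_{i<j}(z_i-z_j)$. For $n\ge3$,
\[
P(z,w)=\kappa^n\Delta(z)\Delta(w)\,C_n(z,w)
\]
is a polynomial with integer coefficients. It is homogeneous in $z$ and in $w$, has total degree at most $n^2$, and has degree less than $n$ in each variable. Expanding the products shows that the absolute values of its coefficients sum to $2^{O(n^2)}$.

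\subsection{From arbitrary events to small integers}\label{s:small}

In this section we move the gluons to integer positions in an interval only slightly longer than $n$. Set
\[
Q=\lceil n\log^4n\rceil,\qquad r=\lceil n/\log^2n\rceil ,
\]
and call $(z,w)$ a {\em lattice point} if its $2n$ coordinates are distinct integers in $[0,2Q)$.

We may assume that $n$ is large and $L\le2^n$. Otherwise the recursion \eqref{rec}, which takes $2^{O(n)}$ operations, already runs in time $\poly(L)$.

\begin{lemma}\label{small}
The weight of an event can be computed from $2^{O(n/\log n)}\poly(L)$ values of $P$ at lattice points, in time of the same order and in space $\poly(L)$.
\end{lemma}

\begin{proof}
{\em Integer arguments.} By homogeneity it suffices to find $P(x+iy,x-iy)$ for $x,y\in\mathbb Z^n$. The polynomial $t\mapsto P(x+ty,x-ty)$ is determined by its values at $t=0,\dots,n^2$. So it is enough to evaluate $P$ at points of $\mathbb Z^{2n}$.

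{\em Arguments of polynomial size.} If the coordinates have $\ell$ bits, then $P$ has $O(n^2\ell)$ bits. It is determined by its residues modulo the primes $p\le O(n^2\ell)$, and for each residue we may reduce the coordinates modulo $p$. Initially $\ell\le2^{O(n)}$. One such round gives coordinates with $O(n)$ bits, and a second gives coordinates of size $O(n^3)$. In the second round we add $ip$ to the $i$th coordinate. We are left with $\poly(L)$ points $x\in\mathbb Z^{2n}$ with distinct coordinates in $[0,n^5)$, at which $|P(x)|\le2^{O(n^2\log n)}$.

{\em Primes with few collisions.} Call a prime $q\in(Q,2Q]$ good if at most $r$ pairs $i<j$ satisfy $x_i\equiv x_j\pmod q$. Each difference $x_i-x_j$ has at most four prime factors larger than $n$. Hence at most $8n^2/r=O(n\log^2n)$ primes fail to be good, whereas the interval contains $\Omega(n\log^3n)$ primes. It follows that
\[
\prod_{q\ \mathrm{good}}q^r\ \ge\ 2^{\Omega(n^2\log^2n)},
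\]
and $P(x)$ is determined by its residues modulo these $q^r$.

{\em Expansion about the residues.} For a good prime write $x=a+qy$ with $0\le a_i<q$, and put $h(\eta)=P(a+q\eta)$. Terms of degree at least $r$ in $\eta$ are divisible by $q^r$. Newton's formula, applied to the remaining terms, gives
\[
P(x)\equiv\sum_{|\mu|<r}\binom y\mu\sum_{0\le\eta\le\mu}(-1)^{|\mu|-|\eta|}\binom\mu\eta\,h(\eta)\pmod{q^r},
\]
in multi-index notation. There are at most $(4n+2)^r=2^{O(n/\log n)}$ terms.

{\em Exceptional coordinates.} At a point $a+q\eta$ in this sum, call coordinate $i$ exceptional if $\eta_i\ne0$ or if $a_i=a_j$ for some $j\ne i$. There are at most $3r$ of these. All other coordinates are distinct integers in $[0,2Q)$. Remove the exceptional coordinates one at a time by Lagrange interpolation, using $n$ integers in $[0,2Q)$ that differ from the non-exceptional coordinates and from those already chosen. This is possible because $2Q\ge3n$, and exact because $P$ has degree less than $n$ in each variable. We arrive at no more than $n^{3r}=2^{O(n/\log n)}$ lattice points.

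All the sums can be accumulated term by term, using numbers with $\poly(L)$ bits.
\end{proof}

\subsection{The colour sum as a sparse tensor network}\label{s:net}

A {\em network} is a collection of tensors joined by Boolean wires, each wire joining two tensors. Its value is the sum, over all settings of the wires, of the product of the tensor entries. We use the following result, which is a special case of the network lemma of \cite[sections 1 and 5]{Net}; see also \cite[Theorem D.1]{OpenAI}.

\begin{contraction}
Consider networks with at most $s$ wires, at most $s^{9/10}$ wires at each tensor, and a description of length $\poly(s)$. Suppose that a single algorithm computes any entry modulo $2^p$, where $p=O(s)$, from the description in time $2^{s^{9/10}}\poly(s)$ and space $\poly(s)$. Then the value modulo $2^p$ can be computed deterministically in time $2^{O(s/\sqrt{\log s})}$ and space $\poly(s)$.
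\end{contraction}

At a lattice point the matrix $1/(z_i-z_l)$ is part of a small Toeplitz matrix, and can be factorised through $O(Q)$ modes. The wires of our networks will record how many particles occupy each mode, but not which particles they are. This is how the $n\log n$ bits of an ordering are avoided.

\begin{lemma}\label{net}
At a lattice point, $C_n(z,w)$ is a signed sum of the values of $2^{O(\sqrt n\log n)}$ explicit networks with rational entries. Each has $O(n^{1/4})$ tensors and $O(n\log\log n)$ wires, with $O(n^{3/4}\log^5n)$ wires at any tensor. Any entry can be computed in time $2^{O(n^{3/4}\log^5n)}$ and space $\poly(n)$.
\end{lemma}

\begin{proof}
We construct networks for \eqref{Psi} with the matrices $X^a$ in place of $F^a$, keeping the colours $a_i$ as open wires. The same construction applies to $w$ and $Y^a$. Joining the colour wires of the two then gives $C_n(z,w)$.

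{\em Determinants and permanents.} Put $\varphi(x)=1/x$ for $x\ne0$ and $\varphi(0)=0$. Writing out the traces, \eqref{Psi} becomes
\[
\sum_{\rho,\tau\in\{1,\dots,d\}^n}\ \prod_iX^{a_i}_{\rho_i\tau_i}\ \sum_{\sigma}\prod_iA_{i\sigma(i)},
\qquad A_{il}=\varphi(z_i-z_l)\,\delta_{\tau_i\rho_l}.
\]
For the sum over $n$-cycles we use the identity \cite{GJ}
\begin{equation}
\sum_{\sigma}\prod_iA_{i\sigma(i)}=\sum_{S\subseteq\{2,\dots,n\}}(-1)^{|S|}\det A_{S,S}\ \per A_{S^c,S^c}.
\label{GJ}
\end{equation}
It holds because any cycle that avoids gluon $1$ can be placed in either factor, with opposite signs.

{\em Factorisation.} Let $k=\lceil n^{1/4}\rceil$ and $B=k\lceil2Q/k^2\rceil$, so that $B=O(n^{3/4}\log^4n)$. Write
\[
z_i=\alpha_iB+u_i,\qquad 0\le\alpha_i<k,\quad 0\le u_i<B.
\]
For each $u,u'\in\{0,\dots,B-1\}$, define rational numbers $M_j(u,u')$ by the invertible Vandermonde system
\[
\sum_{j=1}^{2k-1}j^{\gamma}M_j(u,u')=\varphi(\gamma B+u-u'),\qquad |\gamma|\le k-1 .
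\]
A {\em mode} is a triple $(j,u,t)$ with $1\le j\le2k-1$, $0\le u<B$ and $1\le t\le d$. Then $A=UMV$, where
\begin{gather*}
U_{i,(j,u,t)}=j^{\alpha_i}\delta_{uu_i}\delta_{t\tau_i},\qquad
V_{(j,u,t),l}=j^{-\alpha_l}\delta_{uu_l}\delta_{t\rho_l},\\
M_{(j,u,t),(j',u',t')}=\delta_{jj'}\delta_{tt'}M_j(u,u').
\end{gather*}
Cut the range of $u$ into $k$ equal intervals, called {\em cells}. Each gluon and each mode belongs to the cell containing its value of $u$. A cell contains at most $B$ gluons, because the $z_i$ are distinct. The matrices $U$ and $V$ are block diagonal with respect to cells, while $M$ is block diagonal with respect to $j$. A {\em bundle} is the set of modes with a given cell $c$ and a given $j$. There are $k(2k-1)$ bundles, each with $\beta=Bd/k$ modes.

{\em Occupation numbers.} The Cauchy--Binet formulae give
\begin{align*}
\det A_{S,S}&=\sum_{I,J}\det U_{S,I}\,\det M_{I,J}\,\det V_{J,S},\\
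\per A_{S^c,S^c}&=\sum_{I',J'}\per U_{S^c,I'}\,\frac{\per M_{I',J'}}{I'!\,J'!}\,\per V_{J',S^c}.
\end{align*}
Here $I,J$ are sets of modes, $I',J'$ are multisets, and $I'!$ is the product of the factorials of the multiplicities. We have $|I|+|I'|=|J|+|J'|=n$. Call the list of sizes of $I,J,I',J'$ in all the bundles their {\em profile}. There are $(n+1)^{O(k^2)}=2^{O(\sqrt n\log n)}$ profiles, and we make one network for each.

Order the gluons by cell, which does not change $\det A_{S,S}$. Order the modes first by $c$, then by $j$, then in a fixed way within each bundle. The minors of $U$ and $V$ are then products over cells. To write the minors of $M$ as products over $j$, we reorder the modes first by $j$ and then by $c$. This permutes whole bundles, so its sign depends only on the profile. The permanents factorise without signs. In all cases a non-square block gives zero.

For a fixed profile we therefore have a sign times a network with two kinds of tensor.
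\begin{itemize}
\item The tensor of cell $c$ depends on the colours of its gluons and on the parts of $I,J,I',J'$ in that cell. Its entry is $(-1)^{|S\cap c|}\prod_{i\in c}X^{a_i}_{\rho_i\tau_i}$ times the blocks of $\det U$, $\det V$, $\per U$ and $\per V$ belonging to $c$. This is summed over $\rho_i,\tau_i$ for $i\in c$, and over $S\cap c$ with $1\notin S$.
\item The tensor with label $j$ depends on the parts of $I,J,I',J'$ with that label. Its entry is the corresponding block of $\det M_{I,J}\,\per M_{I',J'}/(I'!J'!)$.
\end{itemize}

{\em Counting wires.} A set or multiset of known size $\ell$ in a bundle has at most $\binom{\beta+\ell}{\ell}$ possible values. Encode it by its lexicographic rank on $\lceil\log\binom{\beta+\ell}\ell\rceil$ wires, and set entries with unused codes to zero. Over all four families the sizes $\ell$ add up to $2n$, and the numbers $\beta$ add up to $O(Q)$. Since a product of binomial coefficients is at most the binomial coefficient of the sums, the number of these wires is at most
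\[
\log\binom{O(Q)+2n}{2n}+O(k^2)=O\big(n\log(Q/n)\big)=O(n\log\log n).
\]
The colours need a further $n\lceil\log d\rceil$ wires. Each tensor meets $O(k)$ codes of $O(\beta\log n)$ bits each, and $O(B)$ colour wires. Its degree is thus $O(B\log n)$.

{\em Computing entries.} An entry of a cell tensor is a sum of $2^{O(B)}$ terms, involving determinants and permanents of size at most $B$. For the other tensors we use Ryser's formula with multiplicities \cite{Ryser},
\[
\per M_{I',J'}=\sum_{0\le\eta\le J'}(-1)^{|J'|-|\eta|}\binom{J'}{\eta}\prod_x\Big(\sum_yM_{xy}\eta_y\Big)^{I'_x}.
\]
Only $Bd$ modes have a given $j$, so there are at most $(n+1)^{Bd}$ terms. Both computations take time $2^{O(B\log n)}$ and polynomial space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{up}]
The entries of $X^a,Y^a,U,M,V$, for both $z$ and $w$, have a common denominator $\Lambda$ with $\poly(n)$ bits. Multiply every tensor in Lemma~\ref{net} by $\Lambda^{3n}(n!)^2$. All entries, and the value of each network, become integers with $\poly(n)$ bits. The value is therefore determined by its residues modulo $\poly(n)$ primes with $O(\log n)$ bits each.

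For one such prime, replace every entry by its least non-negative residue. Choose $s=\Theta(n\log\log n)$ to bound the number of wires. As there are only $O(n^{1/4})$ tensors, the new network has a non-negative integer value below $2^{O(s)}$. Lemma~\ref{net} verifies the hypotheses of the contraction theorem for large $n$, so this value is found exactly in time $2^{O(n\log\log n/\sqrt{\log n})}$. The number of profiles, and the factor $2^{O(n/\log n)}$ in Lemma~\ref{small}, are absorbed in this bound. Every step uses polynomial space.
\end{proof}

\subsection{Collinear limits and colour filters}\label{s:coll}

We now turn to Theorem~\ref{down}. In this section $z$ and $w$ are independent, and we use them to prescribe from which gluon each new gluon is emitted, separately in the two factors of $C_n$.

Start with $z_1=0$ and $z_2=1$. For $s=3,\dots,n$ choose an earlier gluon $p$ and use one of two rules.
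\begin{itemize}
\item[(a)] Put $z_s=z_p+\delta^s$, and assign the operator $F_p^a$.
\item[(b)] If gluon $s-1$ was placed at the same $p$ by rule (a), put $z_s=z_p+\frac{x}{x-1}\delta^{s-1}$ for a rational $x\ne0,1$, and assign $F_p^a+xF_{s-1}^a$.
\end{itemize}
The case $x=0$ is understood as rule (a). By induction, $z_1,\dots,z_s$ are distinct polynomials in $\delta$ of degree at most $s$. Hence only $j=p$ in case (a), and only $j=p,s-1$ in case (b), contribute to the leading term of \eqref{rec} as $\delta\to0$. That term is the assigned operator, times a known non-zero constant and a known power of $\delta$.

Let $\Phi$ be obtained from $\sum_ae_a\otimes e_a$ by emitting the gluons with the assigned operators. A second list of choices defines $w(\delta)$ and $\Phi'$. Up to a known non-zero factor, $\langle\Phi,\Phi'\rangle$ is a specified coefficient of the polynomial $P(z(\delta),w(\delta))$.

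We evaluate $\langle\Phi,\Phi'\rangle$ by removing the gluons in reverse order, keeping track of an operator between the two states which starts as the identity. For $d\times d$ matrices put
\[
\langle X,Y\rangle=\tr X^TY,\qquad DX=\sum_aF^{aT}XF^a,
\]
\[
T(X,Y,Z)=\sum f_{ijk}f_{i'j'k'}X_{ii'}Y_{jj'}Z_{kk'}.
\]
The form $T$ is symmetric, $D$ is self-adjoint, and $T(X,Y,\one)=\langle X,DY\rangle$.

On $\g\otimes\g$ the operator $D$ equals $1-\frac12\mathcal C$, where $\mathcal C$ is the quadratic Casimir normalised to one on $\g$. Its eigenvalues are rational, and the eigenvalue $1$ belongs only to multiples of $\one$. Its lowest eigenvalue is $\lambda=-1/h^\vee$, where $h^\vee$ is the dual Coxeter number. The corresponding eigenspace $\mathcal R$ is the component whose highest weight is twice the highest root, and it consists of symmetric matrices. We write $\nu=\dim\mathcal R$; for $su(3)$, $\lambda=-\frac13$ and $\nu=27$.

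We need four elementary operations.

\paragraph{Splitting.} Emit a gluon from $p$ by rule (a) in both factors. Operators $X$ on $p$ and $Y$ on the new gluon become an operator $O$ on $p$ alone, with $\langle Z,O\rangle=T(X,Y,Z)$. In particular, $X=Y=\one$ gives $O=\one$.

Now follow the splitting by one more gluon, placed by rule (b) with parameters $x$ and $y$ in the two factors, from which nothing is later emitted. Regard $f$ as a vector in $\g^{\otimes3}$, and abbreviate
\[
[i,j]=\sum_a\big\langle F^a_if,\,(X\otimes Y\otimes Z)F^a_jf\big\rangle .
\]
Then
\begin{equation}
\langle Z,O\rangle=[1,1]+x[2,1]+y[1,2]+xy[2,2].
\label{xy}
\end{equation}
Here $[i,i]$ is $T$ with $D$ applied to its $i$th argument. Invariance, $(F^a_1+F^a_2+F^a_3)f=0$, implies
\begin{equation}
[1,2]+[2,1]=[3,3]-[1,1]-[2,2],\qquad \sum_aF_1^aF_2^af=\tfrac12f .
\label{inv}
\end{equation}

\paragraph{Filters.} If $Y=\one$, the second relation in \eqref{inv} gives $[1,2]=[2,1]=-\frac12T$, and we have $[2,2]=T$. So \eqref{xy} becomes
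\[
O=D(D-\mu)X,\qquad \mu=\tfrac12(x+y)-xy .
\]
Every rational $\mu$ occurs: take $(x,y)=(2\mu,0)$ if $\mu\ne\frac12$, and $(\frac32,\frac14)$ otherwise. One filter for each eigenvalue $\mu\ne1$ of $D$ produces the {\em trace filter}, which maps $X$ to a fixed non-zero multiple of $(\tr X)\one$.

\paragraph{Switches.} Take $(x,y)=(2,0)$ and symmetric $X,Y,Z$. Then $[1,2]=[2,1]$, and \eqref{xy} and \eqref{inv} give
\[
\langle Z,O\rangle=T(X,Y,DZ)-T(X,DY,Z).
\]
To build a switch, split a new gluon off gluon $1$ and give it a trace filter. Split it once, and apply the $(2,0)$ operation to one of the two products. This leaves three gluons, or {\em legs}. The two coming from the $(2,0)$ operation carry $X$ and $Y$, and the third carries $Z_0$. Removing the whole switch gives the identity on gluon $1$, times a fixed non-zero constant, times the last formula with $Z=DZ_0$.

Suppose each of $X,Y,Z_0$ either equals $\one$ or lies in $\mathcal R$. The two terms cancel if $Y$ and $Z_0$ have the same eigenvalue. In the remaining cases the value is
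\begin{equation}
\begin{aligned}
\lambda(1-\lambda)\langle X,Y\rangle&\qquad(Y\in\mathcal R,\ Z_0=\one),\\
-\lambda^2(1-\lambda)\langle X,Z_0\rangle&\qquad(Y=\one,\ Z_0\in\mathcal R).
\end{aligned}
\label{switch}
\end{equation}
Both vanish for $X=\one$. Calling the leg $X$ the {\em stem} and the other two the {\em branches}, a switch joins its stem to exactly one branch through $\mathcal R$.

\paragraph{Links.} Given two legs, emit two gluons by rule (a), from the first leg in the $z$ factor and from the second leg in the $w$ factor. Directly from the definitions, $\sum_{a,b}W_{ab}F^aF^b=-DW$. Removing these two gluons therefore gives
\[
\sum_{a,b}F^aF^b\otimes F^bF^a=\sum_WDW\otimes(DW)^T
\]
on the two legs, where $W$ runs over an orthonormal eigenbasis of $D$. Before the link, place on the first leg a filter for each eigenvalue other than $1$ and $\lambda$. The result is a non-zero multiple of
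\begin{equation}
\one\otimes\one+\theta\sum_{W\in\mathcal R}W\otimes W,
\label{link}
\end{equation}
with $\theta$ a non-zero rational number and the sum over an orthonormal basis of $\mathcal R$. A further filter with $\mu\neq1$ multiplies $\theta$ by $\lambda(\lambda-\mu)/(1-\mu)$, which can be any rational number except $\lambda$. With two further filters, $\theta$ can thus be any rational number.

Each switch and each link uses a bounded number of gluons.

\subsection{Loop models and independent sets}

For a $t\times t$ matrix put
\[
\per_\nu A=\sum_{\pi\in S_t}\nu^{\,\mathrm{cycles}(\pi)}\prod_iA_{i\pi(i)} .
\]

\begin{lemma}\label{loops}
Let $A$ be a rational matrix with exactly two non-zero entries in each row and each column. There are emission rules for $O(t)$ gluons, and for any larger number, such that $\langle\Phi,\Phi'\rangle$ is a known non-zero multiple of $\per_\nu A$.
\end{lemma}

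\begin{proof}
Create a switch for each row and each column. Then link the stem of row $i$ to the stem of column $i$, and for each $A_{il}\ne0$ link a branch of row $i$ to a branch of column $l$. Expand every link as in \eqref{link}, calling it active when the second term is chosen.

By \eqref{switch}, a term survives precisely when all the stem links are active and each switch has exactly one active branch. Such terms correspond to the permutations $\pi$ supported on $A$. The active links form one closed loop for each cycle of $\pi$, and each loop contributes $\dim\mathcal R=\nu$. Take $\theta=1$ on the stem links. On the branch link $(i,l)$, take $\theta$ to be $A_{il}$ divided by the constants in \eqref{switch} at its two ends.

Finally, any number of extra gluons can be split off gluon $2$, each contributing a factor one.
\end{proof}

\begin{lemma}\label{ising}
For a graph $\Gamma$ of size $m$ one can construct such a matrix, with $t=O(m)$, for which $\per_\nu A$ determines the number of independent sets of $\Gamma$. Both steps take polynomial time.
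\end{lemma}

\begin{proof}
We describe $A$ as a weighted directed graph, in which unspecified weights are one. Around each vertex of $\Gamma$ arrange cyclically one vertex gadget and the gadgets of the edges at that vertex. Each of these gadgets has a pair of nodes belonging to the vertex. A prime denotes the corresponding node in the next gadget around that vertex.

The gadget of vertex $v$ has nodes $1,2$ and two states:
\[
\{1\to1',\ 2\to2'\},\qquad\{1\to2',\ 2\to1'\},
\]
with weight $y_v$ on $1\to2'$. An edge gadget has nodes $1,2$ for one end, nodes $3,4$ for the other, and private nodes $a,b$. Its arcs are those of the two states
\begin{gather*}
\{1\to1',\ 2\to2',\ 3\to3',\ 4\to4',\ a\to b,\ b\to a\},\\
\{1\to a,\ a\to2',\ 2\to1',\ 3\to b,\ b\to4',\ 4\to3'\},
\end{gather*}
with weight $1/\nu$ on $a\to b$ and weight $x$ on $1\to a$.

Every node has two incoming and two outgoing arcs. In each gadget, the bipartite graph between tails and heads is a single even cycle, so the two listed states are its only perfect matchings. The first state of an edge gadget has weight one, once the loop through $a$ and $b$ is included. The second has weight $x$ and exchanges the two strands at both ends of the edge.

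If the two strands around a vertex are exchanged $\ell$ times, they give $\nu^2$ for even $\ell$ and $\nu$ for odd $\ell$. This equals $\sum_{\epsilon=\pm1}w_\epsilon\epsilon^\ell$, where $w_\pm=\nu(\nu\pm1)/2>0$. Therefore
\[
\per_\nu A=\sum_{\{\epsilon_v=\pm1\}}\ \prod_vw_{\epsilon_v}(1+y_v\epsilon_v)\prod_{\text{edges }uv}(1+x\,\epsilon_u\epsilon_v).
\]
Let $K=2^{m+1}$, and choose $x,y_v\in(-1,1)$ so that
\[
\frac{1-x}{1+x}=\frac1K,\qquad \frac{w_-(1-y_v)}{w_+(1+y_v)}=K^{\deg v}.
\]
These numbers are non-zero, since $0<w_-<w_+$. For $S=\{v:\epsilon_v=-1\}$, the sum of the degrees in $S$ minus the number of edges leaving $S$ is $2e(S)$, where $e(S)$ counts the edges inside $S$. Hence $\per_\nu A$ is a known positive multiple of $\sum_SK^{2e(S)}$. The residue of this integer modulo $K$ is the number of independent sets, since that number is less than $K$.
\end{proof}

\subsection{Return to real momenta}\label{s:real}

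\begin{proof}[Proof of Theorem~\ref{down}]
By Lemmas~\ref{loops} and \ref{ising}, it suffices to find one coefficient of the polynomial $P(z(\delta),w(\delta))$. Its degree is at most $n^3$. Its coefficients have a known common denominator, and have polynomially many bits. All of them can thus be read off from the digits of its value at $\delta=2^{-\ell}$, for a polynomially large $\ell$. By homogeneity, it remains to find $P(Z,W)$ at one point whose coordinates are even integers with polynomially many bits.

Using the bound on the coefficients of $P$, choose an integer $\rho$ such that $N=\rho^2+1>2|P(Z,W)|$. Take any Gaussian integers with
\[
\zeta_j\equiv\tfrac12(Z_j+W_j)-\tfrac{i\rho}{2}(Z_j-W_j)\pmod N .
\]
The ring homomorphism $\mathbb Z[i]\to\mathbb Z/N$ with $i\mapsto\rho$ sends $\zeta_j$ to $Z_j$ and $\bar\zeta_j$ to $W_j$. Consequently $P(\zeta,\bar\zeta)$ determines $P(Z,W)$.

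Let $z_j^0$ be the directions of the given event. For a large integer $R$, choose $\zeta_j$ in its residue class within $N$ of $Rz_j^0$, and use $\zeta_j/R$ as the new directions. Select four linearly independent momenta of the given event. Keep the other $\omega_j$ fixed, and solve the linear equations of momentum conservation for these four. By Cramer's rule, an $R$ with polynomially many bits suffices to keep the signs of the energies, keep the directions distinct, and move every momentum by at most $2^{-b}$.

The result is an event. Its weight gives $P(\zeta,\bar\zeta)$ by \eqref{weight} and homogeneity.
\end{proof}

Suitable starting events of polynomial length exist for all large even $n$: take two beams and back-to-back outgoing pairs in distinct, non-coplanar rational directions. An algorithm for the weight in time $2^{h(n)}\poly(L)$, with $h$ non-decreasing, therefore counts independent sets in time $2^{h(O(m))}\poly(m)$.

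\subsection{Open questions}

Theorem~\ref{up} is an asymptotic statement, and we make no claim that it is useful at collider multiplicities. Theorem~\ref{down} compares two problems and is not an unconditional lower bound. The factor $\log\log n$ between them comes from placing $n$ gluons among $n\log^4n$ lattice sites, and we do not know whether it can be removed.

The algorithm needs a fixed gauge group, so it does not cover the leading-colour limit. It also needs the denominator of the amplitude to have polynomial degree. Beyond the MHV sector and its conjugate there are exponentially many multi-particle poles, and this property is lost. Whether those amplitudes can be evaluated to high precision in subexponential time remains open.

\section*{Acknowledgments}
\addcontentsline{toc}{section}{Acknowledgments}

Several ingredients are borrowed. Shrinking evaluation points by repeated Chinese remaindering is an idea of Kedlaya and Umans \cite{KU}, and its combination with prime powers and Taylor expansion appears in \cite{BGGKU}. The factorisation in section~\ref{s:net} is one step of Toom--Cook multiplication. Independent collinear limits in $z$ and $\bar z$, colour filters and cycle-weighted permanents appear in the reductions of Thasci and Zhang \cite{Thasci,Zhang}; we know the former only through the account in the latter. The hardness of cycle-weighted permanents in general was studied in \cite{MM,dRA}.

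\end{document}
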